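\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,array}
\usepackage{a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{theointr}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{{\bf The LYM property for necklaces over a finite group}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\bf Abstract.} We prove that the poset of subsets of a finite
group, taken up to translation, has the LYM property. For cyclic groups
this settles the question for the poset of binary necklaces, where the
answer was known in prime length. It also proves the conjecture of
Canfield and Mason on symmetric chain decompositions for every regular
permutation group, hence for every transitive abelian one.

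\section{Introduction}

\subsection{Motivations}

Let $B_n$ be the lattice of subsets of an $n$-set, and let $G$ be a group
of permutations of this set. The orbits of $G$ on $B_n$ form a graded poset
$P = B_n/G$, where one orbit lies below another if they have nested
representatives. We write $P_k$ for the set of orbits of $k$-sets, and
$N_k = |P_k|$. Part of the structure of $B_n$ survives in all these
quotients (see \cite{ST,PR}).

\begin{fact}\label{factpeck}
We have $N_k = N_{n-k}$. For $k<n/2$ there is an injection
$P_k \to P_{k+1}$ which sends each element to a larger one.
\end{fact}

Two finer properties of $B_n$ are harder to transfer. The first is the
existence of a \emph{symmetric chain decomposition}, that is, a partition
into saturated chains each of which runs from some rank $k$ to rank $n-k$.
Canfield and Mason \cite{CM} conjectured that every $B_n/G$ has one. The
second is the \emph{LYM property}, which requires that
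$$
\sum_{k} \frac{|A \cap P_k|}{N_k} \leq 1
$$
for every antichain $A$. They are related by the following theorems of
Kleitman \cite{KL} and Griggs \cite{GR}. For $T \subset P_k$, we let
$\Delta T \subset P_{k-1}$ be the set of elements covered by some element
of $T$.

\begin{fact}\label{factlym}
A finite graded poset has the LYM property if and only if
$|\Delta T|/N_{k-1} \geq |T|/N_k$ for all $k\geq 1$ and $T \subset P_k$, if
and only if it carries a random maximal chain which is uniformly
distributed in each rank. If moreover the sequence $(N_k)$ is symmetric and
unimodal, then it has a symmetric chain decomposition.
\end{fact}

The most studied quotient is the \emph{necklace poset}, for which $G$ is
generated by an $n$-cycle. When $n$ is prime all its orbits but two have
the same size, so it inherits the LYM property from $B_n$. In that case
Griggs, Killian and Savage \cite{GKS} built symmetric Venn diagrams from an
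explicit symmetric chain decomposition. For composite $n$, symmetric chain
decompositions were found by Jordan \cite{JO}. Other proofs, and extensions
to groups assembled from cyclic ones by direct and wreath products, appear
in \cite{DH,DMT,DT,HS}. These constructions do not give the LYM property,
and the introduction of \cite{DMT} records it as unknown beyond necklaces
of prime length.

\subsection{Main results}

Let $G$ be a finite group of order $n$, acting on itself by left
translations, and let $P(G) = B_n/G$ be the corresponding quotient. For
$G = \Z/n\Z$ this is the necklace poset. For $G = \Z/a\Z \times \Z/b\Z$ it
consists of the binary arrays on a torus, and for $G = (\Z/2\Z)^d$ of the
Boolean functions of $d$ variables up to negation of inputs.

\begin{theointr}\label{theolym}
For every finite group $G$, the poset $P(G)$ has the LYM property. In
particular, so does the poset of binary necklaces of any length.
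\end{theointr}

By fact \ref{factlym}, one can therefore blacken the beads of a white
necklace one at a time, at random, so that the necklace is uniformly
distributed among those of its weight at every step. Facts \ref{factpeck}
and \ref{factlym} also yield the following.

\begin{theointr}\label{theoscd}
The Canfield--Mason conjecture holds for every regular permutation group.
In particular it holds for every transitive abelian group.
\end{theointr}

In theorem \ref{theolym} one cannot replace regular actions by transitive
or primitive ones. Let the symmetric group on $v \geq 8$ letters act on
pairs, so that $P$ is the poset of unlabelled graphs on $v$ vertices. Then
$N_3 = 5$ and $N_4 = 11$, while the triangle is covered by two graphs only.
Since $2/11 < 1/5$, the LYM property fails. The Canfield--Mason conjecture
for arbitrary groups thus cannot be reached along this route, and we do not
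prove it here.

\subsection{Periodic sets and their neighbours}

Counting orbits amounts to weighting each subset by the order of its
stabilizer. The whole difficulty is the extra weight carried by the sets
with a nontrivial stabilizer. The proof rests on the principle that moving
one point destroys symmetry, so that this weight is thinly spread. It can
then be absorbed by the expansion of the Johnson graph, which is nearly
twice as good as usual on families invariant under a transitive group.

Section 2 makes this principle precise. Section 3 reduces theorem
\ref{theolym} to three propositions, which are proved in sections 6 and 7.
Their main tool is the inequality of section 4, and section 5 gathers the
estimates needed to apply it.

\section{Symmetries of nearby sets}

From now on $G$ is a group of order $n$, and all sets are subsets of $G$.
We let $a(y)$ be the order of the stabilizer of $y$, and call $y$
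\emph{periodic} if $a(y)>1$. Since the action on $G$ is free, $a(y)$
divides both $|y|$ and $n-|y|$. If $z \subset y$ and $|y| = |z|+1$, then
$y$ is a \emph{parent} of $z$, and $z$ is a \emph{child} of $y$. Two
distinct sets with a common child are \emph{neighbours}. We let $\nu_j$ be
the number of $g \neq 1$ in $G$ such that $g^j=1$.

\begin{prop}\label{propparents}
If a set has two distinct periodic parents, then both have a stabilizer of
order $2$.
\end{prop}

For commutative groups with at most one involution, Marin
\cite[proposition 7.1 and the remark after it]{MA} proved, in the
complementary form, that there is at most one periodic parent. He also
observed that this fails for the Klein group. The proposition above is the
version valid in all finite groups. We prove it by the method of atoms of
Mader and Watkins \cite{MD,WA}.

\begin{proof}
Let $H$ and $K$ be the stabilizers of the parents $z \cup \{v\}$ and
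$z \cup \{w\}$, and assume that $|H| \geq 3$ and $|K| \geq 2$. Form the
bipartite graph whose vertices are the cosets $Hx$ and the cosets $Kx$, and
where each $x \in G$ is an edge joining $Hx$ to $Kx$. Right translations
permute the edges transitively and preserve the two types of vertices. All
degrees are at least $2$, so there is a cycle, and hence every edge lies on
a cycle.

Let $V$ be the vertex set of the component containing the edge $v$. For
$U \subset V$, let $\partial U$ be the number of edges with exactly one end
in $U$. We have $\partial U \geq 2$ unless $U$ is empty or equal to $V$.
Call $U$ \emph{thin} if $\partial U = 2$ and both $U$ and $V \setminus U$
contain a coset of $H$.

Consider the cosets of $H$ contained in $z \cup \{v\}$ and the cosets of
$K$ contained in $z \cup \{w\}$. The only edges with exactly one end among
them are $v$ and $w$. So $w$ lies in the same component as $v$, and those
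of these cosets which belong to $V$ form a thin set, because it contains
$Hv$ but not $Hw$.

Now let $U$ be a thin set of least cardinality, so that $|U| \leq |V|/2$.
It contains a vertex of degree at least $3$, hence both ends of some edge
$e$. Choose a right translate $U' \subset V$ of $U$ which contains exactly
one end of $e$. The four sets $U \cap U'$, $U \cup U'$, $U \setminus U'$
and $U' \setminus U$ are then nonempty and different from $V$. The usual
inequalities for cuts give
$$
\partial(U \cap U') + \partial(U \cup U') \leq 4, \qquad
\partial(U \setminus U') + \partial(U' \setminus U) \leq 4,
$$
so each of the four terms equals $2$. One of $U \cap U'$ and
$U \setminus U'$ contains a coset of $H$. It is thin and smaller than $U$,
a contradiction.
\end{proof}

We next bound the extra weight around a set $y$, namely
$$
\ell(y) = \sum_{y' \text{ neighbour of } y} (a(y')-1).
$$

\begin{lemma}\label{lemneighbours}
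Let $3 \leq c \leq n/2$, and let $y$ have $c$ or $n-c$ elements.
\begin{enumerate}
\item If $c$ is odd, then $\ell(y) \leq \nu_c$ and
$\ell(y) \leq \max(6,c+1)$.
\item If $c \geq 6$ is even, then $\ell(y) \leq 2c+2$. If moreover $y$ has
a neighbour $y_0$ with $a(y_0) = c$, then $\ell(y) \leq 2c-2$.
\item If $c = 4$, then $\ell(y) \leq \min(12,\nu_2+\nu_4)$, and
$\ell(y) \leq 10$ unless $8$ divides $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking complements, we may assume $|y|=c$. The number $\ell(y)$ counts the
pairs $(g,y')$ where $g \neq 1$ and $y'$ is a $g$-invariant neighbour of
$y$. Let $E$ be the set of those $g$ which occur. It is closed under
inversion, and its elements satisfy $g^c=1$ and $|gy \cap y| \geq c-2$.
Since $\sum_{g \neq 1} |gy \cap y| = c(c-1)$, we get
$|E| \leq c(c-1)/(c-2)$, hence $|E| \leq \max(6,c+1)$.

If $y'$ and $y''$ are distinct $g$-invariant neighbours of $y$, then
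$y' \setminus y''$ is a nonempty $g$-invariant set with at most two
elements, so $g$ is an involution. If $g \in E$ is an involution, exactly
two of its orbits meet $y$ in a single point. An invariant neighbour has to
fill one of them and empty the other. Thus each involution in $E$
contributes at most $2$ to $\ell(y)$, and each other element contributes
$1$. This proves (1) and the first bounds in (2) and (3).

Assume that $c\geq 6$ and $a(y_0)=c$, so that $y_0 = Hx$ with $|H|=c$. A
$g$-invariant neighbour $y'$ of $y$ shares at least $c-2$ points with
$y_0$. The subsets $y' \cap y_0$ and $g(y' \cap y_0)$ of $y'$ therefore
meet, whence $g \in H$. So $|E| \leq c-1$, which completes (2).

Finally, let $c=4$ and $\ell(y) \geq 11$. Then $|E|=6$ and at least five
elements of $E$ are involutions, hence all six are. By the count above, $E$
consists of all the quotients $x'x^{-1}$ of distinct elements of $y$. After
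a right translation we have $y = \{1,g_1,g_2,g_3\}$. The $g_i$ and the
$g_ig_j$ with $i \neq j$ are then involutions, so the $g_i$ commute. They
generate a group containing $E$, which must have order $8$.
\end{proof}

\section{Orbits and shadows}

We now let $P = P(G)$, and define $\eps_k \geq 0$ by
$$
n N_k = \sum_{|y|=k} a(y) = (1+\eps_k)\binom{n}{k}.
$$
We have $\eps_k = \eps_{n-k}$, and $\eps_k = 0$ if and only if
$\gcd(k,n)=1$.

Given $T \subset P_k$, we always denote by $F$ the family of the $k$-sets
whose orbit belongs to $T$, and by $Z$ the family of their children. We put
$$
t = |F| \Big/ \binom{n}{k}, \qquad b = |Z| \Big/ \binom{n}{k-1}, \qquad
x = \sum_{y \in F} (a(y)-1) \Big/ \binom{n}{k}.
$$
Then $x \leq \eps_k$, double counting gives $b \geq t$, and
\begin{equation}\label{eqdens}
\tau := \frac{|T|}{N_k} = \frac{t+x}{1+\eps_k}, \qquad
\frac{|\Delta T|}{N_{k-1}} \geq \frac{b}{1+\eps_{k-1}} .
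\end{equation}
We consider the following two assertions.
\begin{itemize}
\item[$M(k)$:] $|\Delta T|/N_{k-1} \geq \tau$ for all $T \subset P_k$.
\item[$M'(k)$:] $|\Delta T|/N_{k-1} \geq \min(\tau,1/2)$ for all
$T \subset P_k$.
\end{itemize}

\begin{lemma}\label{lemhalves}
The assertions $M(j+1)$ and $M(n-j)$ are equivalent. They hold as soon as
$M'(j+1)$ and $M'(n-j)$ both hold.
\end{lemma}

\begin{proof}
Consider the antichains $S \cup T$ with $S \subset P_j$ and
$T \subset P_{j+1}$, and let $\sigma = |S|/N_j$. Complementation reverses
the order of $P$, so each of $M(j+1)$ and $M(n-j)$ states that
$\sigma+\tau \leq 1$ for all these antichains. Likewise $M'(j+1)$ and
$M'(n-j)$ state that $\sigma + \min(\tau,1/2) \leq 1$ and
$\tau + \min(\sigma,1/2) \leq 1$. If $\tau \leq 1/2$ the first inequality
suffices. Otherwise it gives $\sigma \leq 1/2$, and the second one
suffices.
\end{proof}

We say that $j$ is \emph{balanced} if $M(j+1)$ holds.

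\begin{proof}[Proof of theorem \ref{theolym}]
By fact \ref{factlym} and lemma \ref{lemhalves}, we have to show that every
$j \leq (n-1)/2$ is balanced. This is clear for $j \leq 1$, because
$N_0=N_1=1$. It follows from $b \geq t$ when $\eps_j = \eps_{j+1} = 0$, and
in particular when $j = (n-1)/2$. The case $j=2$ is proposition
\ref{proptriples}. We are left with $3 \leq j \leq n/2-1$. Proposition
\ref{propone} applies if exactly one of $\eps_j$ and $\eps_{j+1}$ is
nonzero, and proposition \ref{proptwo} applies if both are.
\end{proof}

\section{A basic inequality on shadows}

In this section $3 \leq k \leq n-3$, $m = n-k$ and $c = \min(k,m)$. We fix
$T \subset P_k$. For $z \in Z$, let $d(z) \geq 1$ be the number of parents
of $z$ in $F$, let $u(z) = m+1-d(z)$ be the number of its other parents,
and let
$$
r(z) = \sum_{y \in F,\ y \supset z} (a(y)-1).
$$
Writing $C = \binom{n}{k}$, we have $\sum_Z r = kCx$ and
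$\sum_Z u = kC(b-t)$. Since $mu = ud + u(u-1)$, the second identity becomes
\begin{equation}\label{eqsplit}
kmC(b-t) = \sum_Z ud + Q, \qquad \text{where } Q = \sum_Z u(u-1) \geq 0.
\end{equation}

The sum $\sum_Z ud$ counts the edges leaving $F$ in the Johnson graph,
whose vertices are the $k$-sets and whose edges join neighbours. The
Laplacian of this graph has eigenvalues $i(n+1-i)$ for $0 \leq i \leq c$.
The sum of the eigenspaces for $i=0$ and $i=1$ is spanned by the functions
$y \mapsto \mathbf{1}_{g \in y}$, for $g \in G$ (see \cite{DE}). As $F$ is
invariant, each $g$ belongs to $k|F|/n$ members of $F$. So
$\mathbf{1}_F - t$ is orthogonal to these functions, and
\begin{equation}\label{eqgap}
\sum_Z ud \geq (2n-2)\,C\,t(1-t).
\end{equation}
The term $Q$ will pay for the periodic members of $F$, thanks to the next
lemma.

\begin{lemma}\label{lemlocal}
At every $z \in Z$ we have $mr - u(u-1) \leq 2r(d-1)$. If $m \geq 6$ and no
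parent $y$ of $z$ has $a(y)=m$, then $mr-u(u-1) \leq \frac32 r(d-1)$.
\end{lemma}

\begin{proof}
We have $mr-u(u-1) = r(d-1) + D$ with $D = u(r+1-u)$. We thus need
$D \leq r(d-1)$ for the first assertion, and $D \leq r(d-1)/2$ for the
second. We may assume $1 \leq u \leq r$, since otherwise $D \leq 0$. As
$d-1 = m-u$, the first bound holds when $r+1 \leq m$, and the second one
holds when $r+1 \leq m/2$. If $z$ has only one periodic parent in $F$, then
$r+1$ is the order of its stabilizer and divides $m$, so we are done.

Otherwise, proposition \ref{propparents} shows that $r$ is the number of
periodic parents of $z$ in $F$, whence $r \leq d$. If $r \geq m$, this
forces $u=1$ and $d=m$, and $D = r \leq r(d-1)$. The first assertion
follows. For the second one it remains to treat $r \geq 3$. If $r=3$, then
$D \leq 4$ and $d-1 \geq 3$. If $r \geq 4$, then
$D \leq \lfloor (r+1)^2/4 \rfloor \leq r(r-1)/2 \leq r(d-1)/2$.
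\end{proof}

Let $\ell_c$ be the maximum of $\ell(y)$ over the $k$-sets, and define
$$
L = \begin{cases}
\max(3c+3,\,4c-4) & \text{if $c \geq 6$ is even,}\\
\frac32 \ell_4 & \text{if $k=4$ and $m \geq 6$,}\\
2\ell_c & \text{otherwise,}
\end{cases}
\qquad\qquad \eta = \frac{2n-2-L}{km}.
$$

\begin{prop}\label{propbasic}
For all $T \subset P_k$ we have $b \geq \max(t,\tau) + \eta\, t(1-t)$.
\end{prop}

\begin{proof}
We first claim that
\begin{equation}\label{eqload}
kmCx - Q \leq L|F|.
\end{equation}
The left-hand side is the sum over $Z$ of $mr-u(u-1)$. The number
$r(z)(d(z)-1)$ is the sum of $a(y')-1$ over the ordered pairs $(y,y')$ of
distinct parents of $z$ in $F$, and such a pair determines $z = y \cap y'$.
We apply lemma \ref{lemlocal} and group the terms according to $y$. Each
$y \in F$ receives at most $2\ell(y)$. If $k=4$ and $m \geq 6$, no
stabilizer has order $m$, and $y$ receives at most $\frac32 \ell(y)$.

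Let $c \geq 6$ be even. The coefficient $2$ is then needed only when $z$
has a parent $y_0$ with $a(y_0)=m$. In this situation $m$ divides $k$, so
that $m=c$, and $y_0$ is the only periodic parent of $z$ by proposition
\ref{propparents}. A set $y$ receiving a nonzero term with coefficient $2$
is therefore a neighbour of such a $y_0$. By lemma \ref{lemneighbours} it
receives at most $2\ell(y) \leq 4c-4$ in all, while any other $y$ receives
at most $\frac32\ell(y) \leq 3c+3$. This proves \eqref{eqload}.

Since $Q \geq 0$, we deduce $Q \geq (1-t)(kmCx - LCt)$. Together with
\eqref{eqsplit} and \eqref{eqgap}, this gives
$$
b \geq t + (1-t)x + \eta\, t(1-t).
$$
Finally $x \leq \eps_k$ implies $\tau \leq (t+x)/(1+x) \leq t+(1-t)x$.
\end{proof}

The surplus $\eta\, t(1-t)$ will pay for the periodic sets of size $k-1$.
To use it we have to compare $t$ with $\tau$. Let
$$
\delta = \eps_{k-1}, \qquad
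\rho = \begin{cases} \gcd(n,c)-1 & \text{if $c$ is odd,}\\
k-1 & \text{if $c$ is even.}\end{cases}
$$
We call $\theta \in (0,1]$ \emph{admissible} if
$$
\theta = \frac1c \qquad \text{or} \qquad
\theta \leq 1+\eps_k - \frac{(1+\delta)\rho}{m+1},
$$
and we put $\varphi(\theta) = \theta(1-\theta/2)$. Note that
$1/\varphi(1/c) = 2c^2/(2c-1) \leq c+0.6$.

\begin{cor}\label{corcrit}
\begin{enumerate}
\item If $\delta = 0$ and $L \leq 2n-2$, then $M(k)$ holds.
\item Let $\Omega = km\delta$. Then $M'(k)$ holds as soon as some
admissible $\theta$ satisfies
\begin{equation}\label{eqcrit}
L + \frac{\Omega}{\varphi(\theta)} \leq 2n-2 .
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from proposition \ref{propbasic} and \eqref{eqdens}.

For (2), we first check that $r(z) \leq \rho$ on $Z$. If $c$ is odd, this
follows from proposition \ref{propparents}. In general, an element
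$g \neq 1$ fixes at most one parent of $z$, and if it does then
$|gz \cap z| = k-2$. Since $\sum_{g \neq 1}|gz \cap z| = (k-1)(k-2)$, we
get $r(z) \leq k-1$. Summing over $Z$, we obtain $x \leq \rho b/(m+1)$.

Let $\tau_0 = \min(\tau,1/2)$. By \eqref{eqdens} it suffices to rule out
$b < (1+\delta)\tau_0$, so assume this inequality. Then
$t \geq \theta\tau$. For $\theta = 1/c$ this comes from
$\tau \leq t+x \leq ct$, and in the other case from $t = (1+\eps_k)\tau-x$
and the bound on $x$. Condition \eqref{eqcrit} reads
$\delta \leq \eta\varphi(\theta)$. If $t \leq 1/2$, then
$$
t(1-t) \geq \theta\tau_0(1-\theta\tau_0) \geq \tau_0\varphi(\theta),
$$
and proposition \ref{propbasic} gives $b \geq (1+\delta)\tau_0$. If
$t>1/2$, concavity gives
$b \geq t+\eta t(1-t) \geq \min(\frac12+\frac{\eta}{4},1)$. This is at
least $(1+\delta)/2$, because $\delta \leq \eta/2 \leq 1$. Both cases
contradict the assumption.
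\end{proof}

\section{Preliminaries on the number of periodic sets}

\begin{lemma}\label{lemeps}
The following bounds on $\eps_j$ hold whenever $j \leq n/2$:
$$
\eps_3 = \frac{2\nu_3}{(n-1)(n-2)}, \qquad
\eps_4 \leq \frac{3\nu_4}{(n-1)(n-3)}, \qquad
\eps_5 \leq \frac{24}{(n-2)(n-3)(n-4)},
$$
$$
\eps_6 \leq \frac{15}{(n-3)(n-5)}, \qquad
\eps_7 \leq \frac{720}{(n-2)(n-3)(n-4)(n-5)(n-6)},
$$
$$
\eps_j \leq \frac{2240}{(n-2)(n-4)(n-5)(n-7)(n-8)}
\quad \text{for odd } j \geq 7,
$$
$$
\eps_j \leq \frac{105\,\nu_j}{(n-1)(n-3)(n-5)(n-7)}
\quad \text{for even } j \geq 8.
$$
\end{lemma}

\begin{proof}
The number $\eps_j$ is the sum over $g \neq 1$ of the proportion of
$j$-sets fixed by $g$. Only $\nu_j \leq n-1$ elements contribute. If a
prime $p$ divides the order of such a $g$, this proportion is at most
$\binom{n/p}{j/p}/\binom{n}{j}$, with equality if the order is $p$. This
ratio equals
$$
f_p(j) = \prod_{0<i<j,\ p \nmid i} \frac{j-i}{n-i}.
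$$
The first five formulas follow, using $f_3(6) \leq f_2(6)$.

If $j+p \leq n/2$, then
$f_p(j+p)/f_p(j) = \prod_{0<i<p} (j+i)/(n-j-i) \leq 1$. We deduce that
$f_p(j) \leq f_3(9)$ when $p$ is odd and $7 \leq j \leq n/2$. This is clear
for $p=3$. For $p=5$ we have $n \geq 20$ and
$$
\frac{f_5(10)}{f_3(9)} = \frac{162\,(n-5)}{5(n-3)(n-6)(n-9)} < 1 .
$$
For $p \geq 7$ we have
$f_p(p) = 1/\binom{n-1}{p-1} \leq 1/\binom{n-1}{6} \leq f_3(9)$. This
proves the bound for odd $j$. For even $j \geq 8$ we have $n \geq 16$,
hence $f_3(9) \leq f_2(8)$, and also $f_2(j) \leq f_2(8)$. This proves the
last bound.
\end{proof}

\section{Triples, and ranks prime to the order}

\subsection{Pairs and triples}

The case $j=2$ can be tight. For the symmetric group on three letters we
have $N_2=N_3=4$, and the subgroup of order $3$ covers a single orbit of
pairs. We treat this case by a direct count.

\begin{prop}\label{proptriples}
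For $n \geq 3$, the assertion $M(3)$ holds.
\end{prop}

\begin{proof}
The map $\{g,h\} \mapsto \{g^{-1}h,h^{-1}g\}$ identifies $P_2$ with the set
of the classes $\{g,g^{-1}\}$ for $g \neq 1$. Let $T \subset P_3$, let
$s = |\Delta T|$, and let $B \subset G$ be the union of the classes in
$\Delta T$. Put $\beta = |B|$. Let $i$ be the number of involutions in $B$,
so that $\beta = 2s-i$, and let $2q$ be its number of elements of order
$3$.

Every ordering of a member of $F$ has the form $(g,gh,gh')$ with $h,h'$
distinct elements of $B$. So $6|F| \leq n\beta(\beta-1)$. A periodic member
of $F$ is a left coset of one of the $q$ subgroups of order $3$ contained
in $B \cup \{1\}$. Hence
$$
6|T| \leq W := \beta(\beta-1)+4q .
$$
The same count is exact for $T = P_3$. With $e = n-1-\beta$, it gives
$6N_3 \geq W + e(2\beta+e-1)$. Put $e' = N_2-s$, so that
$e' \leq e \leq 2e'$. It is enough to prove that
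\begin{equation}\label{eqtriples}
e'W \leq s\,e\,(2\beta+e-1),
\end{equation}
and we may assume $e \geq 1$.

If $i \geq 1$, then $W \leq \beta(\beta+1) \leq 2s\beta$, which gives
\eqref{eqtriples}. Let $i=0$. Then $W \leq 2s(\beta+1)$, which gives
\eqref{eqtriples} if $e \geq 3$, or if $e=2$ and $e'=1$. The case $e=e'=2$
does not occur, since no finite group has exactly two involutions. If
$e=1$, then $G$ has a unique involution, which is central, and $B$ contains
all other nontrivial elements. Multiplication by this involution sends the
elements of order $3$ to elements of order $6$. So $4q \leq \beta$ and
$W \leq \beta^2 = 2s\beta$, as required.
\end{proof}

\subsection{One rank without periodic sets}

For the rest of the paper we assume $3 \leq j \leq n/2-1$. We apply section
4 either with $k=j+1$, so that $c=j+1$, or with $k=n-j$, so that $c=m=j$.
In both cases we define $c'$ by $\{c,c'\} = \{j,j+1\}$. Then
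$$
\delta = \eps_{c'}, \qquad \Omega = c(n-c)\eps_{c'}.
$$

\begin{prop}\label{propone}
If exactly one of $\eps_j$ and $\eps_{j+1}$ is nonzero, then $j$ is
balanced.
\end{prop}

\begin{proof}
Choose $k$ so that $\eps_{c'}=0$. By lemma \ref{lemhalves} and corollary
\ref{corcrit}, it suffices that $L \leq 2n-2$. We use lemma
\ref{lemneighbours}. If $c$ is odd, then $L \leq 2\nu_c \leq 2n-2$. If
$c \geq 8$ is even, then $L = 4c-4 \leq 2n-4$. If $c=6$, then $L=21$ and
$n \geq 12$. If $c=4$, then $n$ is even and $L \leq 24$, which settles
$n \geq 14$. For $n=12$ we have $L \leq 20$. For $n=10$ we have $c'=3$,
hence $m=6$ and $L \leq 15$.

There remains the case $n=8$, $k=4$. Here $N_3=7$, and $N=N_4$ satisfies
$9 \leq N \leq (70+7\cdot 6)/8 = 14$. Let $T \subset P_4$ and
$p = |\Delta T| = 7b$. We may assume $1 \leq p \leq 6$, and we need
$|T| \leq pN/7$. By \eqref{eqgap} we have $\sum_Z d^2 \leq |F|(6+14t)$. As
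in Tanner's bound \cite{TA}, the Cauchy--Schwarz inequality
$(4|F|)^2 \leq |Z|\sum_Z d^2$ then gives $20t \leq b(6+14t)$, that is,
$$
\frac{|F|}{8} \leq w := \frac{15p}{4(10-p)} .
$$
Since $a(y) \leq 4$ and $x \leq \eps_4$, we have both $|T| \leq 4w$ and
$|T| \leq w+N-35/4$. The second bound is at most $pN/7$ when
$N(10-p) \leq 87$. This leaves $p=1$, or $p=2$ and $N \geq 11$, or $p=3$
and $N \geq 13$. For $p=1,2,3$ the first bound gives $|T| \leq 1,3,6$
respectively, which is enough unless $p=3$ and $N=13$. In that last case
the second bound gives $|T| \leq 5 < 39/7$.
\end{proof}

\section{Two consecutive ranks with periodic sets}

\begin{prop}\label{proptwo}
If $\eps_j$ and $\eps_{j+1}$ are both nonzero, then $j$ is balanced.
\end{prop}

Here both $c$ and $c'$ have a common factor with $n$, and both are at most
$n/2$. By lemma \ref{lemhalves} and corollary \ref{corcrit}, it suffices to
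check \eqref{eqcrit} for both orderings $(c,c')$ of $\{j,j+1\}$. We do so,
except in two small cases which we treat directly. All bounds on $L$ and
$\delta$ come from lemmas \ref{lemneighbours} and \ref{lemeps}, unless
exact values are given.

\subsection{Large ranks}

Assume $j \geq 7$. This forces $n \geq 18$. In each case below, the bound
given for $\Omega/\varphi(\theta)$ is a decreasing function of $n$, and we
evaluate it at the smallest value of $n$ allowed.

Let $c$ be even. Then $c \leq n/2-1$, for otherwise $c$ or $c'$ would be
prime to $n$. Hence $L = 4c-4 \leq 2n-8$. With $\theta=1/c$ we get
$$
\frac{\Omega}{\varphi(\theta)} \leq (c+0.6)\,c\,(n-c)\,\delta
\leq \frac{280\,n(n+2)}{(n-4)(n-5)(n-7)(n-8)} < 6,
$$
and \eqref{eqcrit} holds.

Now let $c$ be odd. Then $L \leq 2c+2$ and $\delta \leq \delta_0$, where
$$
\delta_0 = \frac{105}{(n-3)(n-5)(n-7)} < 0.05 .
$$
\begin{itemize}
\item If $c \leq n/3$, then $n \geq 21$ and $2n-2-L \geq 4n/3-4 \geq 24$.
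With $\theta = 1/c$ we get
$\Omega/\varphi(\theta) \leq 1.1 \cdot \frac{2}{27}n^3\delta_0 < 20$.
\item If $n/3<c<n/2$, then $2n-2-L \geq n-4 \geq 14$. As $m$ does not
divide $n$, we have $\rho < m/2$, so $\theta = 0.47$ is admissible. Since
$\varphi(\theta)>1/3$, we get
$\Omega/\varphi(\theta) \leq \frac34 n^2\delta_0 < 12$.
\item If $c=n/2$, then again $2n-2-L \geq 14$. We have $c'=c-1$ and
$\gcd(c',n)=2$, so $\nu_{c'} = \nu_2 \leq c$ by Sylow's theorem. Hence
$$
\delta \leq \delta_1 := \frac{105\,c}{(2c-1)(2c-3)(2c-5)(2c-7)},
$$
and $c\delta_1 < 0.24$. As $m=c$ and $\rho=c-1$, the value
$\theta = 1.76/(c+1)$ is admissible, and $\varphi(\theta) \geq 1.6/(c+1)$.
We get $\Omega/\varphi(\theta) \leq c^2(c+1)\delta_1/1.6 < 14$.
\end{itemize}
So \eqref{eqcrit} holds in all three cases.

\subsection{Small ranks}

Assume $3 \leq j \leq 6$. Then $n$ is a multiple of $6$, $10$, $5$ or $7$
respectively, and $n \geq 2j+2$. Table \ref{tablecrit} verifies
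\eqref{eqcrit} in all cases except the following: $n=10$ with $j=4$, $n=12$
with $j=3$, and $n=14$ with $(c,c')=(7,6)$.

In the rows for a single order, we use that $\nu_4 \leq 9$ if $n=18$, that
$\nu_5=4$ if $n=20$, and that $\eps_6 = 20/5005$ if $n=15$, the group being
then cyclic. In the rows where $\theta \neq 1/c$ we have $k=c$ and
$\rho = c-1$. For $c=4,5,7$ the number $1-(1+\delta)\rho/(m+1)$ is then at
least $0.77$, $0.7$ and $0.57$ respectively, so that $\theta$ is
admissible.

\begin{table}[ht]
\caption{Verification of \eqref{eqcrit} in small ranks}\label{tablecrit}
$$
\begin{array}{|c|c|c|c|c|c|c|}
\hline
(c,c') & n & L \leq & \Omega \leq & \theta &
L+\Omega/\varphi(\theta) \leq & 2n-2 \geq \\
\hline
(4,3) & 18      & 15 & 8    & 3/4 & 32.1 & 34 \\
(4,3) & \geq 24 & 18 & 8    & 3/4 & 35.1 & 46 \\
(3,4) & 18      & 12 & 4.8  & 1/3 & 29.3 & 34 \\
(3,4) & \geq 24 & 12 & 9    & 1/3 & 44.4 & 46 \\
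(5,4) & 20      & 8  & 13.3 & 0.7 & 37.3 & 38 \\
(5,4) & \geq 30 & 12 & 15   & 0.7 & 45   & 58 \\
(4,5) & \geq 20 & 24 & 0.4  & 1/4 & 26   & 38 \\
(6,5) & \geq 15 & 21 & 0.8  & 1/6 & 26.3 & 28 \\
(5,6) & 15      & 12 & 0.2  & 1/5 & 13.2 & 28 \\
(5,6) & \geq 20 & 12 & 4.5  & 1/5 & 37   & 38 \\
(7,6) & \geq 21 & 16 & 5.2  & 1/2 & 29.9 & 40 \\
(6,7) & \geq 14 & 21 & 0.4  & 1/6 & 23.7 & 26 \\
\hline
\end{array}
$$
\end{table}

\subsection{Groups of order 10, 12 and 14}

Let $n=10$ and $j=4$. If $G$ is dihedral, then $N_4 = (210+50)/10$ and
$N_5 = (252+8)/10$ are equal. The injection of fact \ref{factpeck} is then
a bijection, which proves $M(5)$. If $G$ is cyclic, then $\eps_4 = 1/21$
and $\eps_5 = 2/63$, and we take $\theta = 1/c$. The left-hand side of
\eqref{eqcrit} is at most $8+6.7$ for $c=5$, and at most $4+3.5$ for $c=4$.
Both are less than $18$.

Let $n=12$ and $j=3$. The triple $(\nu_2,\nu_3,\nu_4)$ equals $(3,8,3)$ for
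the alternating group, $(7,2,7)$ for the dihedral group, and $(1,2,3)$,
$(3,2,3)$ or $(1,2,7)$ for the three other groups. We have
$\eps_3 = \nu_3/55$ and $\eps_4 = (4\nu_2+\nu_4)/165$. We have to bound the
left-hand side of \eqref{eqcrit} by $22$.
\begin{itemize}
\item For $c=4$ the value $\theta=1/2$ is admissible, and
$\Omega/\varphi(\theta) \leq 1.56\,\nu_3$. We get at most $9+12.5$ for the
alternating group, and at most $15+3.2$ for the others.
\item For $c=3$ and $G$ not dihedral, we have $\eps_4 \leq 1/11$. With
$\theta=1/3$ we get at most $12+8.9$.
\item For $c=3$ and $G$ dihedral, we have $L \leq 4$ and $\eps_4 = 7/33$.
The value $\theta=0.42$ is admissible, since
$1+\frac{2}{55}-\frac{20}{33} > 0.43$. We get at most $4+17.3$.
\end{itemize}

Finally let $n=14$. It remains to prove $M'(7)$. We have $N_7 = 246$ and
$N_6 \leq (3003+7\cdot 35)/14 = 232$, so it suffices to show that
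$|\Delta T| \geq |T|$ when $|T| \leq 123$. In this case $t < 0.51$, and
\eqref{eqsplit} and \eqref{eqgap} give
$b \geq t+\frac{26}{49}t(1-t) \geq \frac87 t$. This means that
$|Z| \geq |F|$. The only periodic $7$-sets are the two cosets of the
subgroup of order $7$, so $|F| \geq 14|T|-12$. Therefore
$|\Delta T| \geq |Z|/14 > |T|-1$, as required. This completes the proof of
proposition \ref{proptwo}, and hence of theorems \ref{theolym} and
\ref{theoscd}. \qed

\end{document}
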